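# Dilute Dipolar Bosons in a Square Optical Lattice: Exact Crystals and Mott Lobes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine insulating phases of hard-core Bosons at low filling of the square lattice, for the isotropic repulsion $1/r^s$ with $s\ge3$ and no cut-off. At zero tunneling the ground states are Bravais sublattices close to the triangular lattice. For $s>3$ they give the ground state energy at every small chemical potential, so there is no devil's staircase at low filling. In the dipolar case $s=3$ they do so outside windows of stretched-exponentially small width. Their filling factors form a sparse infinite set of unit fractions. Each of these plateaus extends to a Mott lobe at nonzero tunneling, in which the density is exactly constant. In particular, the dipolar model has infinitely many Mott lobes.

## 1. Introduction

In 1978, Hubbard [1] and Pokrovsky and Uimin [2] found the ground states of a one-dimensional lattice gas with convex repulsion. Its density is a devil's staircase in the chemical potential, with a plateau at every rational filling [3]. The same structure was later predicted for dipolar Bosons in a one-dimensional optical lattice [4].

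For the square lattice, Trefzger, Menotti, Capogrosso-Sansone and Lewenstein [5] present Quantum Monte Carlo evidence [6] for Mott lobes at fillings $1/2$, $1/3$ and $1/4$, and for a devil's staircase. Searches over unit cells support this picture [7], and a staircase of generalized Wigner crystals has been proposed at low density [8]. Rigorous results cover half filling [9], and certain densities for very rapidly decaying forces [10]. Closest in spirit to ours is the work of Mazel, Stuhl and Suhov [11], who related dense packings of hard discs on $\mathbb Z^2$ to nearly equilateral lattice triangles.

Recently the triangular lattice was proved to be universally optimal in the continuum [12], by constructing Gaussian auxiliary functions of the kind conjectured by Cohn and Kumar [13]. Uniqueness among periodic sets followed [14], and Muratov and Simon obtained rigidity results for Coulomb crystals by a calibration method [15]. These results do not identify the ground states on $\mathbb Z^2$, which contains no equilateral triangle.

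In this work we first find those ground states at low filling. The mechanism is a separation of two energies. Let $h\ll1$ be the lattice spacing in units of the interparticle distance. Some sublattice of $\mathbb Z^2$ approximates the triangular lattice with strain $O(h^{6/5})$, at a cost $O(h^{12/5})$ per particle. Any local departure from a Bravais lattice involves a whole lattice spacing, and costs at least of order $h^2$. To make this a proof, we convert the bounds of [12] into a nonnegative local energy density.

We then include tunneling. The standard quantum Pirogov–Sinai theorems [16] require exponentially decaying interactions, so we give a path integral argument that allows the dipolar tail.

The only computer-assisted input is the construction of [12]. We do not evaluate the thresholds on the filling and the tunneling, and we do not treat supersolids.

## 2. Hard-core dipolar Bosons in a square lattice

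### 2.1. The model

In units of the nearest-neighbor repulsion, the Hamiltonian is

$$
\hat H=-J\sum_{\langle ij\rangle}(\hat b_i^\dagger\hat b_j+\hat b_j^\dagger \hat b_i)+H_0,\qquad 
H_0=\sum_{i<j}\frac{n_in_j}{|i-j|^s}-\mu\sum_i n_i, \tag{2.1}
$$

with $n_i\in\{0,1\}$, $J\ge0$ and $s\ge3$. The case $s=3$ is the model simulated in [5, 6], and $s=6$ describes van der Waals repulsion. On a torus we sum over all periodic images.

Let $e(\mu,J)$ be the ground state energy per site in the thermodynamic limit. It does not depend on the boundary conditions, because the interaction is summable. The filling factor is $\nu=-\partial_\mu e$.

### 2.2. Insulating phases at low filling

Occupying a sublattice $L\subset\mathbb Z^2$ of index $A(L)$ gives the filling $1/A(L)$ and the energy per site

$$
g_L(\mu)=\frac1{A(L)}\Big(\frac12\sum_{v\in L\setminus0}|v|^{-s}-\mu\Big).
$$

Put $g=\min_Lg_L$. For $\mu>0$ we have $g<0$ and $g_L\ge-\mu/A(L)$, so only finitely many sublattices compete near a given $\mu$. Hence $g$ is concave and piecewise linear, with break points $\mu_1>\mu_2>\dots\to0$. On $(\mu_{k+1},\mu_k)$ the minimizers form a fixed finite set and have a common index $A_k$, which increases with $k$. We call their translates the *crystals* of step $k$. Define the possibly empty intervals

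$$
I_k=(\mu_{k+1}+w_{k+1},\ \mu_k-w_k),\qquad 
w_k=\begin{cases}\exp(-\mu_k^{-1/20}),&s=3,\\0,&s>3.\end{cases}
$$

**Theorem.** *Fix $s\ge3$. The following statements hold for all sufficiently large $k$, $Y$ and $j$, with constants $c,C>0$ depending only on $s$.*

*(i) For $J=0$ and $\mu\in I_k$ we have $e(\mu,0)=g(\mu)$. On every large square torus with side divisible by $A_k$, the ground states are exactly the crystals of step $k$.*

*(ii) For every compact interval $I\subset I_k$ there is $J_I>0$ such that $\nu=1/A_k$ for all $\mu\in I$ and $0\le J\le J_I$. Moreover, some crystal $\sigma$ persists. In arbitrarily large squares with $\sigma$ frozen outside, the lowest state with the particle number of $\sigma$ satisfies $|\langle n_i\rangle-\sigma_i|\le1/10$ at every site.*

*(iii) At most $CY^{4/5}$ steps have $A_k\le Y$, and at least $cY^{3/5}$ of them have $I_k\ne\emptyset$. For $s=3$ and small $\mu$, the $I_k$ cover $(0,\mu)$ up to a set of measure at most $\exp(-\mu^{-1/21})$.*

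*(iv) Let $x_0=0$, $x_1=1$ and $x_{j+1}=4x_j-x_{j-1}$. The lattice spanned by $(x_{j+1},x_j)$ and $(x_j,x_{j+1})$ is a crystal of a step with $A_k=x_{j+1}^2-x_j^2$ and $|I_k|\ge c\mu_kA_k^{-2/3}$. All crystals of this step are congruent to it.*

For $s>3$ and $J=0$, the density therefore jumps directly from $1/A_k$ to $1/A_{k+1}$, and almost all unit fractions are skipped. For $s=3$ and $J=0$, all other small fillings are confined to the exceptional set in (iii). We do not determine the phases there. Some window is to be expected, since a $1/r^3$ repulsion in two dimensions disfavors density jumps [17].

## 3. Long-range lattice gases: theoretical methods

In Secs. 3 and 4, $c$ and $C$ denote positive constants depending only on $s$, and $\mu$ is small.

### 3.1. The excess energy

Let $\Lambda$ be the triangular lattice of unit density. Its spacing is $d=(2/\sqrt3)^{1/2}$, and we write $\zeta=\sum_{v\in\Lambda\setminus0}|v|^{-s}$. Define $h$ by

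$$
2\mu=(1+s/2)\,\zeta h^s,
$$

and rescale lengths so that the particles lie on $h\mathbb Z^2$. For a periodic set $X\subset\mathbb R^2$ with $N$ points in a period cell $\mathbb T$, let

$$
F(X)=\sum_{x\in X\cap\mathbb T}\ \sum_{y\in X\setminus x}|x-y|^{-s}-\Big(1+\frac s2\Big)\zeta N+\frac s2\zeta|\mathbb T| .
$$

Then $H_0=\frac12h^s\big(F-\frac s2\zeta|\mathbb T|\big)$. For a Bravais lattice $L$, we denote its rescaled density by $\rho_L$ and the value of $F$ per unit area by $\varepsilon(L)$. For sublattices,

$$
\varepsilon(L)=2h^{-s-2}g_L(\mu)+s\zeta/2. \tag{3.1}
$$

Let $\varepsilon_*$ be the minimum of (3.1).

### 3.2. Gaussian auxiliary functions

Let $G_t(x)=e^{-\pi t|x|^2}$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. We regard radial functions, in either space, as functions of $u=|x|^2/d^2$. We use real radial Schwartz functions $f_t$, $t>0$, with three properties.

**(a)** $Q_t:=G_t-f_t\ge0$ and $\hat f_t\ge0$. These functions vanish at the nonzero points of $\Lambda$ and of its dual lattice, respectively. For $t<1$, $Q_t=t^{-1}\hat f_{1/t}$ and $\hat f_t=t^{-1}Q_{1/t}$.

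**(b)** For $1\le t\le2$ and $0\le u\le1$, both $Q_t$ and $\hat f_t$ are at least $c(1-u)^2$.

**(c)** For $t\ge1$, $f_t$ and $\hat f_t$ are entire in $u$. They are bounded in modulus by $Cte^{-\pi d^2t}e^{-\operatorname{Re}u}$ on $\operatorname{Re}u\ge-1$, $|\operatorname{Im}u|\le1$.

Property (a) is [12, Theorem 2.1 and Lemma 6.2]. Property (b) is the margin certified in [12], as recorded in [14, proof of Lemma 4.2, Step 3]. We derive (c) in the Appendix.

Apply Poisson summation to $f_t$ on a dilate of $\Lambda$, and take the value and first derivative at dilation one. The zeros in (a) are at least double, so

$$
\hat f_t(0)-f_t(0)=\sum_{v\in\Lambda\setminus0}G_t(v),\qquad 
\hat f_t(0)=\sum_{v\in\Lambda\setminus0}\pi t|v|^2G_t(v). \tag{3.2}
$$

Now write $|x|^{-s}=\int_0^\infty G_t(x)\,d\lambda(t)$, where $d\lambda=\pi^{s/2}\Gamma(s/2)^{-1}t^{s/2-1}dt$. Integrating $Q_t$ and $f_t$ gives

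$$
|x|^{-s}=Q+f,\qquad Q\ge0,\qquad\hat f\ge0,\qquad \hat f(0)-f(0)=\zeta,\qquad\hat f(0)=s\zeta/2 .
$$

By (a) and (c), $f-\int_0^1G_t\,d\lambda$ is a Schwartz function. Hence $|f(x)|\le C(1+|x|)^{-s}$, and $Q$ decays faster than any power.

Superscripts $(1),(2),(3)$ will denote the contributions to these integrals from $t\in[1,2]$, from $t\in[t_0,t_0+1]$, and from all other $t$. By (b), the double zero of $Q^{(1)}$ at $u=1$ has a positive second derivative. Thus, for some $\eta_1\in(0,1/2)$,

$$
Q(x)\ge c\,(|x|-d)^2\qquad(0<|x|\le d+\eta_1). \tag{3.3}
$$

Let $\theta_j=\sum_{v\in\Lambda\setminus0}G^{(j)}(v)$. We fix $t_0>2$ so large that

$$
(\theta_1+1)\sup_{|x|\ge d+\eta_1}\frac{G^{(2)}(x)}{G^{(1)}(x)}\le\frac12G^{(2)}(d). \tag{3.4}
$$

This is possible because the supremum is $O(t_0^{s/2}e^{-\pi t_0(d+\eta_1)^2})$, whereas $G^{(2)}(d)\ge ce^{-\pi t_0d^2}$.

### 3.3. A local form of the energy

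*Square roots.* — By (a) and (c), each function $\Phi=e^u\hat f^{(j)}$ is bounded and holomorphic on $\operatorname{Re}u>1/8$, $|\operatorname{Im}u|<1$, and is nonnegative for real $u$. Map this domain conformally onto the unit disc, respecting complex conjugation.

The nonreal zeros of $\Phi$ occur in conjugate pairs, and its real zeros have even order. Its Blaschke product therefore has the form $\beta(z)\overline{\beta(\bar z)}$. The remaining factor is bounded, has no zeros, and is positive on the real diameter. Multiplying its square root by $\beta$ gives a bounded holomorphic function $\phi_j$ with $|\phi_j|^2=\Phi$ on the real axis. By Cauchy's estimates, all derivatives of $\phi_j$ are bounded on $u\ge1/4$.

*Decomposition.* — Choose smooth real functions with $\chi_0^2+\chi_1^2=1$, where $\chi_0=1$ for $u\le1/4$ and $\chi_0=0$ for $u\ge1/2$. Choose a smooth $\chi\ge0$ equal to one for $u\le1/2$ and to zero for $u\ge3/4$. By (b), $\hat f\ge c_0>0$ on $u\le3/4$. Define

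$$
\hat\psi=\chi_0,\qquad\varphi_0=\sqrt{c_0}\,\psi,\qquad
\hat\varphi_j=\chi_1e^{-u/2}\phi_j\ \ (j=1,2,3),\qquad \hat W=\chi\,(\hat f-c_0).
$$

The $\varphi_j$ are Schwartz functions, $\hat W\ge0$, and $|W(x)|\le C(1+|x|)^{-s}$. Furthermore $\hat f=\sum_{j=0}^3|\hat\varphi_j|^2+\hat\psi^2\hat W$.

For a periodic set $X$, put $m=\sum_{x\in X}\delta_x-1$, $\bar m=\psi*m$ and $Q_X(x)=\sum_{y\in X\setminus x}Q(x-y)$. The values of $f(0)$ and $\hat f(0)$ give $F=\sum_xQ_X(x)+\langle m,f*m\rangle$, where the sum and the bracket run over $\mathbb T$. Therefore

$$
F(X)=S(\mathbb T)+\langle\bar m,W*\bar m\rangle,\qquad
S=\sum_{x\in X}Q_X(x)\,\delta_x+\sum_{j=0}^3|\varphi_j*m|^2\,dy. \tag{3.5}
$$

The measure $S$ and the term containing $W$ are both nonnegative.

### 3.4. Nearly triangular sublattices

We claim that

$$
0\le\varepsilon_*\le Ch^{12/5}. \tag{3.6}
$$

Let $P_\eta$ be the set of integers $p$ for which $\sqrt3\,p$ is within $\eta$ of an integer. Since $\sqrt3$ has bounded partial quotients, the elements of $P_\eta$ are at least $c/\eta$ apart, and every interval of length $C/\eta$ contains one.

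We use the two-step approximation of Bambah and Chowla [18]. Put $\ell=d/h$ and $\eta=\ell^{-1/5}$. Choose $p_1\in P_\eta$ with $0\le\ell/2-p_1\le C/\eta$. Then choose $p_2\in P_\eta$ within $C/\eta$ of $(\ell^2/4-p_1^2)^{1/2}$, a number of size $O(\ell^{3/5})$. This gives $p_1^2+p_2^2=\ell^2/4+O(\ell^{4/5})$.

The vector $v_1=(2p_1,2p_2)$ thus has length $\ell+O(\eta)$. Its rotation by $\pi/3$ is $(p_1-\sqrt3p_2,\ \sqrt3p_1+p_2)$, which lies within $2\eta$ of some $v_2\in\mathbb Z^2$. Hence $(hv_1,hv_2)$ is within $Ch^{6/5}$ of a basis of a rotated copy of $\Lambda$. The function $\varepsilon$ is smooth in the basis, is nonnegative by (3.5), and vanishes at $\Lambda$. It is therefore at most quadratic in the deviation, which proves (3.6).

## 4. The staircase at zero tunneling

### 4.1. Locking to a sublattice

Set $R=h^{-1/50}$. A unit disc contains at most $Ch^{-2}$ particles, so the tail of a Schwartz kernel beyond distance $R$ contributes less than any fixed power of $h$.

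**Lemma 1.** *There is $\eta_0>0$ with the following property for small $h$. If $X\subset h\mathbb Z^2$ is periodic and $S(B(z,4R))\le\eta_0h^2$, then $X$ coincides on $B(z,R)$ with a translate of a lattice $L\subset h\mathbb Z^2$. This lattice is spanned by two sides of a triangle with side lengths $d+O(h)$.*

*Proof.* Let $x\in X\cap B(z,3R)$ and $j\in\{1,2\}$. By (3.2),

$$
\sum_{y\ne x}G^{(j)}(x-y)=\theta_j+\sum_{y\ne x}Q^{(j)}(x-y)+(f^{(j)}*m)(x). \tag{4.1}
$$

The sum on the right is at most $Q_X(x)\le\eta_0h^2$. Since $\hat f^{(j)}=\chi_0^2\hat f^{(j)}+|\hat\varphi_j|^2$, the last term is a sum of convolutions of $\varphi_0*m$ and $\varphi_j*m$ with Schwartz functions. By the Cauchy–Schwarz inequality on $B(x,R)$ and the tail bound, it is $O(h)$. So (4.1) equals $\theta_j+O(h)$.

Call $y\ne x$ a neighbor of $x$ if $|x-y|\le d+\eta_1$. By (3.3), each neighbor is at distance $d+O(\sqrt{\eta_0}\,h)$. By (4.1) for $j=1$ and (3.4), the remaining particles contribute at most $\frac12G^{(2)}(d)$ to the sum for $j=2$. As $\theta_2\ge6G^{(2)}(d)$, there are at least six neighbors.

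If $x\in B(z,2R)$, its neighbors are also at mutual distances at least $d-C\sqrt{\eta_0}\,h$. Consecutive bond angles are then at least $\pi/3-C\sqrt{\eta_0}\,h$. So there are exactly six bonds $v_1,\dots,v_6$, and they lie within $C\sqrt{\eta_0}\,h$ of the vertices of a regular hexagon.

For small $\eta_0$ we obtain $|v_{i-1}+v_{i+1}-v_i|<h$. This vector belongs to $h\mathbb Z^2$, so it vanishes. Two consecutive bonds thus determine all six. Neighboring particles share a triangle and therefore have the same bonds, and the lattice propagates from any particle in $B(z,R)$ through $B(z,R+1)$. By (3.3) there is no room for additional particles.

Finally, $B(z,R)$ does contain a particle. Otherwise $\bar m=-1+o(1)$ on $B(z,1)$, contrary to the hypothesis. ∎

For a minimizing sublattice, the average of $S(B(z,4R))$ over $z$ is at most $CR^2\varepsilon_*=o(h^2)$. Lemma 1 applies, and (3.3) then shows that its triangle has side lengths $d+O(\sqrt{\varepsilon_*})$. Its density $\rho_*$ satisfies

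$$
1/\rho_*=h^2A_k=1+O(h^{6/5})\qquad(\mu_{k+1}\le\mu\le\mu_k). \tag{4.2}
$$

### 4.2. The energy of defects

Let $X\subset h\mathbb Z^2$ be any configuration on a square torus $\mathbb T$ of side at least $100R$. Among the points $z$ that violate the hypothesis of Lemma 1, take a maximal $8R$-separated set $z_1,\dots,z_n$. Let $r(y)$ be the distance to this set, with $r=\infty$ if $n=0$.

Let $\mathcal G$ be the union of the Voronoi cells of the particles with $r(x)\ge10R$, and let $\mathcal B=\mathbb T\setminus\mathcal G$. By Lemma 1, $\mathcal B$ contains the disjoint discs $B(z_i,4R)$ and is covered by the discs $B(z_i,11R)$. Thus

$$
S(\mathcal B)\ge\eta_0h^2n,\qquad|\mathcal B|\le CR^2n. \tag{4.3}
$$

*Local term.* — The lattices supplied by Lemma 1 at nearby points agree. For $y\in\mathcal G$, the configuration therefore coincides with one translate of a lattice $L_y$ throughout $B(y,r(y)/9)$.

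The nonzero dual vectors of such a lattice $L$ have $u>1/2$. For the perfect lattice this gives $\bar m=\rho_L-1$, and by (3.5)

$$
\varepsilon(L)=\varepsilon'(L)+\hat W(0)(\rho_L-1)^2,\qquad\varepsilon'(L)\ge c_0(\rho_L-1)^2, \tag{4.4}
$$

where $\varepsilon'(L)$ is the mass of $S$ per unit area.

Define $\varrho=\rho_{L_y}-1$ on $\mathcal G$ and $\varrho=\rho_*-1$ on $\mathcal B$. Replacing $X$ by the perfect lattice changes $Q_X$, $|\varphi_j*m|^2$ and $\bar m$ at $y\in\mathcal G$ by at most $C_ph^{-4}r(y)^{-p}$, for every $p$. Each Voronoi cell in $\mathcal G$ is a fundamental cell of its lattice. Taking $p$ large, we get

$$
S(\mathcal G)\ge\int_{\mathcal G}\varepsilon'(L_y)\,dy-h^3n,\qquad\int_{\mathcal G}|\bar m-\varrho|\le h^3n. \tag{4.5}
$$

*Long-range term.* — Take $a=C_1h^{6/5}$, with $C_1$ so large that $c_0a^2\ge\varepsilon_*+h^{12/5}$. Then $|\rho_*-1|\le a$. Let $w$ be $\varrho$ truncated to the interval $[-a,a]$. Since $\hat W\ge0$,

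$$
\langle\bar m,W*\bar m\rangle\ge\langle w,W*(2\varrho-w)\rangle+2\langle w,W*(\bar m-\varrho)\rangle. \tag{4.6}
$$

We have $|W*w|\le Ca$ and $c_0\int_{\mathcal B}\bar m^2\le S(\mathcal B)$. By (4.5) and Young's inequality, the last term is at least $-\frac12S(\mathcal B)-Ca^2|\mathcal B|-h^3n$.

For the first term we use

$$
\langle w,W*w'\rangle=\hat W(0)\!\int\! ww'-\frac12\iint W(v)\,[w(y+v)-w(y)]\,[w'(y+v)-w'(y)]\,dy\,dv .
$$

As $w(2\varrho-w)\ge w^2$ and $|\varrho|\le Ch$, that term is at least

$$
\hat W(0)\int w^2-Cah\int_{\mathbb R^2}\frac{|\{y\in\mathbb T:\varrho(y+v)\ne\varrho(y)\}|}{(1+|v|)^s}\,dv. \tag{4.7}
$$

The function $\varrho$ is constant on any segment avoiding the discs $B(z_i,11R)$. So the numerator is at most $CnR(R+|v|)$. It is also at most $2|\mathcal G'|$, where $\mathcal G'=\{y\in\mathcal G:\rho_{L_y}\ne\rho_*\}$.

For $s>3$, the first bound shows that the integral is at most $CnR^2$. For $s=3$, we use the first bound up to $|v|=\exp(h^{-1/6})$ and the second beyond. The integral is then at most $CnRh^{-1/6}+C|\mathcal G'|\exp(-h^{-1/6})$.

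*Total energy.* — The quantities $ahR^2$, $ahRh^{-1/6}$, $a^2R^2$ and $\varepsilon_*R^2$ are all $o(h^2)$. By (4.4), $\varepsilon'(L_y)+\hat W(0)w^2\ge\min\{\varepsilon(L_y),c_0a^2\}$ on $\mathcal G$. Inserting (4.3)–(4.7) into (3.5), we arrive at

$$
F(X)-\varepsilon_*|\mathbb T|\ \ge\ \frac{\eta_0}4h^2n+\int_{\mathcal G}\min\{\varepsilon(L_y)-\varepsilon_*,\,h^{12/5}\}\,dy-\vartheta|\mathcal G'|, \tag{4.8}
$$

where $\vartheta=\exp(-h^{-1/6})$ for $s=3$ and $\vartheta=0$ for $s>3$.

### 4.3. The steps

*Ground states.* — Let $\mu\in I_k$, and let $L$ have index different from $A_k$. On $[\mu_{k+1},\mu_k]$ the function $g_L-g$ is affine and nonnegative, with slope of modulus at least $1/(2A_k^2)$. For $s=3$, (3.1) and (4.2) give

$$
\varepsilon(L)-\varepsilon_*\ge w_{k+1}\ge\exp(-Ch^{-3/20})\ge2\vartheta .
$$

The last term of (4.8) is therefore absorbed by half of the integral. For every $s\ge3$, each of the finitely many nonminimizing lattices allowed by Lemma 1 costs a positive energy per area.

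Divide $\mathbb Z^2$ into square cells of side $A_k$. The crystals $\sigma^q$, labeled by $q$, are periodic with this cell and have $A_k$ particles in it. Call a cell *defective* if the configuration on the $3\times3$ group of cells around it agrees with no crystal. Let $D$ be the number of defective cells. The group around a defective cell either meets a disc $B(z_i,11R)$, or lies in $\mathcal G$ and carries a nonminimizing lattice.

Hence, on large tori with side divisible by $A_k$, the energy exceeds that of a crystal by at least $\kappa D$. Here $\kappa>0$ can be chosen uniformly on compact subsets of $I_k$. Adjacent nondefective cells carry the same label, so $D=0$ only for crystals. This proves (i). Letting the torus grow gives the Peierls inequality

$$
H_0(\sigma)-H_0(\sigma^q)\ge\kappa D(\sigma) \tag{4.9}
$$

for every $\sigma$ that differs from $\sigma^q$ at finitely many sites.

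*Counting.* — If $Y\le A_k\le2Y$, a minimizer has a basis $v_1,v_2\in\mathbb Z^2$ with $|v_1|\le CY^{1/2}$ and with $v_2$ within $CY^{-1/10}$ of the rotation of $v_1$ by $\pi/3$. Then $v_1$ determines $v_2$, and both coordinates of $v_1$ belong to $P_{CY^{-1/10}}$. This leaves at most $CY^{4/5}$ possibilities. Summing over dyadic ranges gives the upper bound in (iii).

For $s=3$, (4.2) gives $w_k\le\exp(-cA_k^{3/40})$. The windows that meet $(0,\mu)$ belong to distinct integers $A_k\ge c\mu^{-2/3}$, so their total length is at most $\exp(-\mu^{-1/21})$. For every $s$, (4.2) also shows that a step has relative length $O(A_k^{-3/5})$. At least $cY^{3/5}$ nonempty intervals $I_k$ are thus needed to cover most of the range $Y/4\le h^{-2}\le Y/2$. This proves (iii).

*An explicit sequence.* — Suppose a triangle has integer squared sides $l_1,l_2,l_3$ with sum $\Sigma$ and spans a lattice of index $A$. Heron's formula reads

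$$
\Sigma^2-12A^2=2\sum_{i<i'}(l_i-l_{i'})^2. \tag{4.10}
$$

Since $x_{j+1}^2-4x_jx_{j+1}+x_j^2=1$, the lattice in (iv) has squared sides $l,l,l+1$, and the right side of (4.10) is $4$.

Let $A$ be its index, and suppose $|h^2A-1|\le\Delta/A$, where $\Delta=c_1A^{1/3}$. Then $\varepsilon_*\le C\Delta^2/A^2$. By Sec. 4.1, any minimizer has squared sides $l+O(\Delta)$, with sum $\Sigma'$, and has index $A'=A+O(\Delta)$. Applying (4.10) to both triangles gives

$$
|(\Sigma'-\Sigma)-\sqrt{12}\,(A'-A)|\le C\Delta^2/A .
$$

If $A'\ne A$, the left side is at least $c/\Delta$, which is impossible for small $c_1$. So $A'=A$ and $\Sigma'=\Sigma$, and (4.10) forces the squared sides $l,l,l+1$. This holds on an interval of $\mu$ of relative length $cA^{-2/3}$, much longer than the windows. This proves (iv).

## 5. Path integrals and Mott lobes

Fix a compact interval $I\subset I_k$. We enlarge it slightly, so that it suffices to prove (ii) in its interior. We use only (4.9) and the fact that all crystals have the same density.

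The induction follows Zahradník's truncation scheme [19]. Park [20] extended that theory to classical infinite-range forces by cluster expansions. We use particle conservation and a Hölder inequality in their place.

Constants may now depend on $I$. We choose parameters in the order $M,K,b,J_I$, uniformly for $\mu\in I$.

### 5.1. Worldlines and contours

Expanding $e^{-\beta\hat H}$ in the tunneling gives an integral over histories $\sigma(\tau)$ in imaginary time. Each history has the positive weight $\exp(-\int H_0\,d\tau)$, times $J\,d\tau$ for each hop.

Divide space-time into blocks of duration $b$ and of side $M$, a multiple of $A_k$. Blocks are labeled by $\mathbb Z^3$ and are called adjacent if they touch. A block is *correct* if the history equals a single crystal on it and on its 26 neighbors. A *contour* is a connected component $\Gamma$ of incorrect blocks, together with the history on it.

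Each component of the complement of $\Gamma$ is bordered by a single crystal [21, Sec. 7.2]. Filling each component with that crystal gives the *bare* history of the contour. The bounded components are the *holes*. The *hull* $[\Gamma]$ is $\Gamma$ together with its holes, and its lexicographically first block is the *root*.

We have $|[\Gamma]|\le|\Gamma|^3$, and at most $C^n$ supports of size $n$ have a given root. If a finite set $V$ of blocks has $|\partial V|$ boundary faces, then

$$
\#\{x\in V:x+v\notin V\}\le|v|_1|\partial V|. \tag{5.1}
$$

A *background* for $(q,V)$ is a measurable function $\xi_i(\tau)\in[0,1]$ equal to $\sigma^q$ on $V$. A history $\sigma$ that differs from $\sigma^q$ only in $V$ has, in this background, the action

$$
\int[H_0(\sigma)-H_0(\sigma^q)]\,d\tau+U(\sigma-\sigma^q,\xi-\sigma^q),\qquad
U(\alpha,\alpha')=\int\sum_{i\ne j}\frac{\alpha_i\alpha'_j}{|i-j|^s}\,d\tau .
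$$

**Lemma 2.** *For large $M$ and any $K\ge1$, one can choose $b=O(K)$ and $J_I>0$ with the following property. In every background for $(q,[\Gamma])$, the bare histories with support $\Gamma$ and exterior crystal $\sigma^q$ have total weight at most $e^{-K|\Gamma|}$.*

*Proof.* At each time, the supports of $\sigma-\sigma^q$ and $\xi-\sigma^q$ are at distance at least $M$. Defective cells therefore contribute at most $CM^{2-s}D(\sigma)$ to the integrand of $U$.

On a nondefective cell, $\sigma-\sigma^q$ has sum zero, and it vanishes if the label is $q$. A cell with another label thus interacts with a cell outside the hull, at displacement $v$, by $O(|v|^{-s-1})$. A lattice path between these two cells must contain a defective cell. So there are at most $C|v|D(\sigma)$ such pairs for each $v$, and their total is again at most $CM^{2-s}D(\sigma)$. For large $M$, (4.9) bounds the action below by $\frac\kappa2\int D\,d\tau$.

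Among the 27 blocks around an incorrect block, there is either a hop or a cell that stays defective for a time $b$. Hence $|\Gamma|\le C_2(N_{\rm hop}+b^{-1}\int D\,d\tau)$. Choose $b=2C_2(K+1)/\kappa$. A history is determined by its hops, all of which lie in $\Gamma$. Summing over them bounds the weight by

$$
e^{-(K+1)|\Gamma|}\exp\big(4M^2bJe^{C_2(K+1)}|\Gamma|\big),
$$

which is at most $e^{-K|\Gamma|}$ for small $J$. ∎

### 5.2. Truncated partition functions

An *excitation* of $\sigma^q$ is a history that equals $\sigma^q$ outside a bounded set and has exactly one outermost contour. Its support $\Gamma$, size $|\Gamma|$, hull and root are those of this contour. Two excitations are *compatible* if their hulls neither meet nor touch. An excitation *fits* in $V$ if its hull and all adjacent blocks lie in $V$.

Let $Z_q^n(V|\xi)$ be the total weight of compatible families of excitations that fit in $V$ and have size at most $n$. We omit $\xi$ when $\xi=\sigma^q$. A hole with label $q'$ is filled precisely by the families counted in $Z_{q'}^\infty$. Applying Lemma 2 from the innermost contours outward gives, for large $K$,

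$$
1\le Z_q^n(V|\xi)\le\prod_{\Gamma\subset V}(1+e^{-K|\Gamma|})\le e^{|V|}. \tag{5.2}
$$

Define $p_q^n=\limsup|\mathcal C|^{-1}\log Z^n_q(\mathcal C)$ along growing cubes $\mathcal C$, and $p_*=\sup_{q,\,n<\infty}p^n_q$.

Hopping conserves particles, so an excitation $\omega$ satisfies $\sum_i(\omega_i-\sigma^q_i)=0$ at every time. This has two consequences. First, *$p_*$ does not depend on $\mu\in I$.* Second, let $|\alpha|\le1$ be supported in one block, displaced by $(x,t)\in\mathbb Z^2\times\mathbb Z$ from the root of $\omega$. Subtracting the potential at the root gives

$$
|U(\omega-\sigma^q,\alpha)|\le Cb\,|\Gamma|^{s+1}(1+|x|)^{-s-1}\,\mathbf 1_{|t|\le|\Gamma|}, \tag{5.3}
$$

where $C$ may depend on $M$ but not on $K$. This kernel has a finite first moment in $x$.

Call $(q,n)$ *stable* if, for every $|\Gamma|\le n$ and every background for $(q,[\Gamma])$, the excitations with support $\Gamma$ have total weight at most

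$$
e^{-K|\Gamma|/2}\,Z^n_q([\Gamma]\,|\,\xi). \tag{5.4}
$$

**Lemma 3.** *If $K$ is large and $(q,n)$ is stable, then for all finite $V$ and all backgrounds,*

$$
\big|\log Z^n_q(V|\xi)-p^n_q|V|\big|\le5|\partial V| .
$$

*Proof.* We drop the indices. In any of these ensembles, a given support $\Gamma$ occurs with probability at most $e^{-K|\Gamma|/2}$. To see this, include the other excitations in the background, and use (5.4) to replace the given excitation by an arbitrary family fitting in $[\Gamma]$. Consequently, two given supports occur together with probability at most $e^{-K(|\Gamma|+|\Gamma'|)/4}$.

For any fixed exponent $\gamma$, the sum $b\sum_\Gamma|\Gamma|^\gamma e^{-K|\Gamma|/4}$ over supports with a given root tends to zero as $K\to\infty$. This is the sense in which $K$ is taken large.

*Background.* — Interpolate linearly between $\sigma^q$ and $\xi$. The derivative of $\log Z$ is minus the mean interaction with $\xi-\sigma^q$. By (5.1) and (5.3), its modulus is at most

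$$
Cb\,|\partial V|\sum_\Gamma e^{-K|\Gamma|/2}|\Gamma|^{s+1}\sum_{x,\ |t|\le|\Gamma|}\frac{|x|_1+|t|}{(1+|x|)^{s+1}}\le|\partial V|,
$$

where $\Gamma$ has a fixed root. Hence $|\log Z(V|\xi)-\log Z(V)|\le|\partial V|$.

*Lower bound.* — Attach to each block a variable, which is either empty or an excitation of size at most $n$ rooted there. Give the empty value mass one, and give excitations their individual weights.

Let $\Psi_V$ be the following function of the variables in $V$. For the excitations that fit in $V$, take the compatibility indicator times the Boltzmann factor of their mutual interactions. For each of the others, multiply by $e^{-|[\Gamma]|}$. An excitation that does not fit has its root within distance $C|\Gamma|$ of $\partial V$. So (5.2) and (5.4) give $\int\Psi_V\le Z(V)e^{|\partial V|}$.

Let $V_i$ be the translates of $V$ that meet a large cube $\mathcal C$, and set the variables outside $\mathcal C$ to empty. There are $(1+o(1))|\mathcal C|$ translates, and each block of $\mathcal C$ lies in exactly $|V|$ of them. Finner's generalized Hölder inequality [22] states that, for such a cover,

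$$
\int\prod_i\Psi_{V_i}^{1/|V|}\le\prod_i\Big(\int\Psi_{V_i}\Big)^{1/|V|}. \tag{5.5}
$$

Restrict the left side to the families counted in $Z(\mathcal C)$, and compare the logarithm of the integrand with that of the true Boltzmann factor. By (5.1), among the translates containing the root of an excitation, the fraction in which it does not fit is at most $C|\Gamma|^4|\partial V|/|V|$. For two excitations with roots displaced by $v$, the fraction of their interaction that is omitted is at most $C(|\Gamma||\Gamma'|)^4(1+|v|_1)|\partial V|/|V|$.

By (5.3) and the probability bounds, the mean difference of the two logarithms has modulus at most $|\mathcal C||\partial V|/|V|$. Jensen's inequality now bounds the left side of (5.5) below by $Z(\mathcal C)e^{-|\mathcal C||\partial V|/|V|}$. Letting $\mathcal C$ grow gives

$$
\log Z(V)\ge p|V|-2|\partial V| .
$$

*Upper bound.* — Place $N$ disjoint translates of $V$ in $\mathcal C$, with $N$ proportional to $|\mathcal C|$. Keep only excitations that fit in one translate or in the remainder of $\mathcal C$. Integrating one region at a time and using the two preceding steps gives

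$$
\log Z(\mathcal C)\ge N\big(\log Z(V)-|\partial V|\big)+p\big(|\mathcal C|-N|V|\big)-3\big(N|\partial V|+|\partial\mathcal C|\big).
$$

Dividing by $N$ and letting $\mathcal C$ grow yields $\log Z(V)\le p|V|+4|\partial V|$. Restoring the background completes the proof. ∎

### 5.3. Removing the truncation

Let $\delta_n=\sum_{|\Gamma|>n}e^{-K|\Gamma|/2}$, where the supports have a fixed root. For large $K$ we have $4\delta_n(n+1)^3\le1$ for all $n\ge0$.

Suppose that for each $q$ there is a stable pair $(q,n_q)$ with $p_q^{n_q}+2\delta_{n_q}\le P$. We claim that, for all $q$, $V$ and $\xi$,

$$
Z_q^\infty(V|\xi)\le e^{P|V|+5|\partial V|}. \tag{5.6}
$$

We argue by induction on $|V|$. Fix the supports $\Gamma_i$ of the excitations larger than $n_q$, and let $V'=V\setminus\bigcup_i[\Gamma_i]$. Integrate the smaller excitations by Lemma 3, the holes by the induction hypothesis, and the bare contours by Lemma 2. Since $|\partial\Gamma|\le6|\Gamma|$, the result is at most

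$$
e^{P|V|+5|\partial V|}\sum_{\{\Gamma_i\}}e^{-2\delta_{n_q}|V'|}\prod_ie^{-(K-30)|\Gamma_i|}.
$$

To bound the sum, scan $V$ in lexicographic order. The first block not yet covered either belongs to $V'$ or is the root of a new hull. These choices have total weight at most $e^{-2\delta_{n_q}}+\delta_{n_q}\le1$. The sum is thus at most one, which proves (5.6).

We now increase $n$, starting from the trivially stable pairs $(q,0)$. At stage $n$, every label $q$ not yet stopped has $(q,n)$ stable. If $p^n_q+2\delta_n<p_*$, we stop this label and keep $n_q=n$ at all later stages. Then (5.6) holds at stage $n$ with $P=p_*+2\delta_n$.

If $q$ is not stopped, then $P-p^n_q\le4\delta_n$. For $|\Gamma|=n+1$, Lemma 2 and (5.6) bound the weight of the excitations with support $\Gamma$ by $e^{-(K-30)|\Gamma|+P|[\Gamma]|}$. Lemma 3 gives $Z^n_q([\Gamma]|\xi)\ge e^{p^n_q|[\Gamma]|-30|\Gamma|}$. The ratio is at most $e^{-(K-61)|\Gamma|}\le e^{-K|\Gamma|/2}$. Since $Z_q^{n+1}\ge Z_q^n$, the pair $(q,n+1)$ is stable.

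It follows that (5.6) holds with $P=p_*$. Moreover, some label is never stopped. Otherwise (5.6) would hold with some $P<p_*$, contradicting the definition of $p_*$.

### 5.4. Insulating lobes

Take a square of side $NM$ with $\sigma^q$ frozen outside, and let $\beta=Nb$. Let $E_N$ be the lowest eigenvalue of $\hat H-H_0(\sigma^q)$ over *all* particle numbers. For the corresponding cube $\mathcal C$ of $N^3$ blocks,

$$
Z^n_q(\mathcal C)\le\langle\sigma^q|e^{-\beta(\hat H-H_0(\sigma^q))}|\sigma^q\rangle\le e^{-\beta E_N}. \tag{5.7}
$$

Conversely, $e^{-\beta E_N}$ is at most the weight of all histories with arbitrary initial and final configurations. Continue these by $\sigma^q$ outside the time interval, and declare the $O(N^2)$ blocks touching the boundary of $\mathcal C$ incorrect. They belong to one contour $\Gamma_0$, whose holes contain ordinary excitations.

Inequality (4.9) holds for every particle number. The proof of Lemma 2 therefore bounds the bare weight of $\Gamma_0$ by $e^{O(N^2)-K|\Gamma_0|}$, where the extra factor accounts for the initial configuration and the added blocks. Applying (5.6) to the holes and summing over $\Gamma_0$ gives

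$$
e^{-\beta E_N}\le e^{p_*N^3+O(N^2)}. \tag{5.8}
$$

Together, (5.7) and (5.8) yield

$$
e(\mu,J)=g(\mu)-\frac{p_*}{M^2b}\qquad(\mu\in I,\ 0\le J\le J_I).
$$

As $p_*$ is independent of $\mu$, the filling factor is exactly $1/A_k$.

Finally, take a label $q$ that is never stopped. The histories from $\sigma^q$ to $\sigma^q$ in a space-time box are the compatible families that fit in the box enlarged by two layers of blocks. By stability, a given block lies in a hull with probability at most $\sum_\Gamma|\Gamma|^3e^{-K|\Gamma|/2}\le1/10$, the sum running over supports with a fixed root.

For $J>0$, the Perron–Frobenius theorem gives a unique lowest state at the particle number of $\sigma^q$, with positive overlap with $\sigma^q$. As the duration of the box grows, the occupations at its midpoint converge to those of this state. Hence $|\langle n_i\rangle-\sigma_i^q|\le1/10$. For $J=0$ the same bound follows from (4.9). This completes the proof of (ii).

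## Appendix. Uniform bounds on the auxiliary functions

In this appendix $t\ge1$ and $k=\pi(d^2t-2/5)$. The functions of [12, Sec. 2 and Lemma 6.2] have the form

$$
f_t=ke^{-k}e^{-2\pi u/5}(p_1+K_2),\qquad\hat f_t=ke^{-k}e^{-2\pi u/5}(p_2+K_1),
$$

$$
p_j(u)=\int_{-1}^1e^{i\pi vu}\,d\varpi_j(v),\qquad K_j(u)=\int_{-1}^1\gamma(v)\,e^{i\pi z(v)u}\,d\varpi_j(v).
$$

Here $\gamma$ and $z$ are fixed bounded functions, with $\pi\operatorname{Im}z>0.187$. The finite measure $\varpi_j$ is the image of a real list $a_j\in\ell^1$ under a fixed bounded linear map. Any two lists give a Fourier pair in this way.

Apart from three entries, $a_j$ consists of the values and slopes of $p_j$ at a fixed set of positive integers, each pair multiplied by a uniformly bounded matrix. At these integers, $p_1+K_2$ has the value and slope of $k^{-1}e^{-k(u-1)}$, while $p_2+K_1$ vanishes together with its slope.

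Property (c) follows from these formulas if $a=(a_1,a_2)$ can be chosen bounded in $t$. The interpolation conditions read $a=a^0(t)+\mathcal Ka$, with $a^0(t)$ bounded in $\ell^1$. The operator $\mathcal K$ is independent of $t$. It is compact, because $|K_j(u)|+|K_j'(u)|\le C\|a_j\|e^{-0.187u}$ for $u\ge0$.

Among the lists representing $f_t$, choose one whose norm is at most twice the infimum. Suppose these norms diverge along a sequence of values of $t$. By compactness, a subsequence of $a/\|a\|$ converges. Its limit is at distance at least $1/2$ from the lists representing zero, so it defines a function $f_\infty\ne0$ with $\hat f_\infty\ge0$.

On the other hand, (3.2) gives $0\le f_t(0)\le\hat f_t(0)\le Cke^{-k}$. Hence $\int\hat f_\infty=f_\infty(0)=0$, a contradiction. This proves (c).

By Montel's theorem, the pairs satisfying (a)–(c) with fixed constants form nonempty compact sets with closed graph in $t$. They can therefore be chosen measurably in $t$, as required in Sec. 3.2.

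## References

[1] J. Hubbard, Phys. Rev. B **17**, 494 (1978).

[2] V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[3] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[4] F. J. Burnell, M. M. Parish, N. R. Cooper and S. L. Sondhi, Phys. Rev. B **80**, 174519 (2009).

[5] C. Trefzger, C. Menotti, B. Capogrosso-Sansone and M. Lewenstein, *Ultracold dipolar gases in optical lattices*, arXiv:1103.3145.

[6] B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller and G. Pupillo, Phys. Rev. Lett. **104**, 125301 (2010).

[7] J. A. Koziol, G. Morigi and K. P. Schmidt, arXiv:2311.10632.

[8] L. Rademaker, Y. Pramudya, J. Zaanen and V. Dobrosavljević, arXiv:1306.4765.

[9] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980).

[10] T. Kennedy, Rev. Math. Phys. **6**, 901 (1994); G. I. Watson, arXiv:cond-mat/9608155.

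[11] A. Mazel, I. Stuhl and Y. Suhov, arXiv:1909.11648.

[12] OpenAI, *Universal optimality of the triangular lattice*, preprint dated 23 September 2026, github.com/openai/math.

[13] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[14] M. Faulhuber and P. Petersen, *Uniqueness of the hexagonal lattice's universal optimality*, arXiv:2611.06278.

[15] C. B. Muratov and T. M. Simon, *Wigner crystallization in the plane*, arXiv:2612.00414; *Rigidity of the Abrikosov lattice*, arXiv:2612.10083.

[16] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[17] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004); M. Biskup, L. Chayes and S. A. Kivelson, Commun. Math. Phys. **274**, 217 (2007).

[18] R. P. Bambah and S. Chowla, Proc. Nat. Inst. Sci. India **13**, 101 (1947).

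[19] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[20] Y. M. Park, Commun. Math. Phys. **114**, 187 and 219 (1988).

[21] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).

[22] H. Finner, Ann. Probab. **20**, 1893 (1992).
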